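\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Filling Heterogeneous Positions Without Transfers:\\ When Is Random Priority Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer who cannot use transfers cares about how many agents accept each of several positions. Agents have private, arbitrarily correlated tastes and may reject their offers. With three or more positions, we determine every taste distribution under which random priority fills the most positions, whatever their qualities and capacities. There are exactly two families: multinomial logit, and the vertical model with convex $1/F$ studied by Honarvar, Krysta, and Tang (2026). With four or more positions, we also show that screening is strictly valuable under every probit model and every mixed logit model other than logit itself. At almost every vector of qualities, some menu of lotteries fills capacities that no type-independent lottery over choice sets can fill.
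\end{abstract}

\section{Introduction}

An organization has several kinds of positions to fill and cannot adjust what they pay. Applicants know how each position compares with their outside option, and they decline offers that fall short of it. The organization could let applicants choose in a random order. It could instead screen them with a menu of lotteries, hoping to steer flexible applicants toward the positions that are hard to fill. When does the first procedure do as well as the second?

Honarvar, Krysta, and Tang (2026), henceforth HKT, study this question when all agents rank the positions alike. They show that if outside options have distribution $F$ with $1/F$ convex, then any mechanism can be replaced by a common lottery, which random priority with caps implements. They leave horizontal preferences to future work. In applications, however, volunteers disagree about countries and nurses disagree about shifts. An agent's type then has one dimension for each position.

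We allow any joint distribution of tastes with continuous, integrable marginals. Our main result, Theorem~\ref{thm:main}, is a complete classification. With at least three positions, random priority is optimal for all qualities and capacities if and only if tastes are multinomial logit, or are vertical with $1/F$ convex. Thus HKT's conclusion extends to exactly one horizontal model. We assume no independence, density, or full support.

Random priority could fail for a reason unrelated to screening: the choice sets it generates are nested, and the designer might prefer choice sets that are not. Theorem~\ref{thm:screen} shows that this is not the whole explanation. With at least four positions, under any probit model or any mixed logit model that is not itself logit, screening can beat \emph{every} lottery over choice sets at almost every vector of qualities. In particular, the exact optimality of common lotteries in the vertical model does not survive any amount of normal or logit noise.

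The proofs exploit the fact that the quantities a menu fills form the gradient of agents' expected surplus with respect to qualities. The designer's shadow prices therefore define a direction in the space of qualities. If random priority is optimal, the way surplus is divided among positions must be conserved as qualities move in that direction. We turn this conservation law into a functional equation and solve it.

Section~2 sets out the model and an example. Section~3 states the results and explains the arguments. Section~4 concludes. All proofs are in the appendix.

\subsection{Related Literature}

The closest paper is HKT, from which we take the quantity objective, the right to reject, and capped random priority. The vertical branch of Theorem~\ref{thm:main} is a continuous-type version of their theorem and partial converse. We include a short proof of it for completeness.

Ma (2023) asks when a seller of fixed-price items can improve on an assortment, that is, on a choice set. He proves that she cannot under Markov chain choice models, which include logit, provided that truthful reporting is optimal for every cardinal utility consistent with the buyer's ranking. That requirement excludes screening on preference intensity, and he lists the cardinal problem as future work. The distinction matters: every vertical model is a Markov chain model, yet HKT show that screening can help in one. One of our menus is an instance of Ma's generalized top-$k$ lotteries. The quantities attainable by random choice sets under logit are described by Gallego, Ratliff, and Shebalov (2015); see also Topaloglu (2013). We show that their inequalities bind all cardinal mechanisms.

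Work on cardinal assignment without transfers, following Hylland and Zeckhauser (1979), mostly concerns efficiency or welfare. Ashlagi and Shi (2016) characterize large-market mechanisms subject to efficiency requirements, and Tokarski (2026) determines when a pseudo-market maximizes welfare. Krysta et al.\ (2014) and Bogomolnaia and Moulin (2015) give worst-case guarantees for the size of an assignment.

Two of our tools are standard: demand is the gradient of surplus (McFadden, 1981), and an optimal mechanism can be tested by perturbing it in two opposite directions (as in Manelli and Vincent, 2007). Classical characterizations of logit start from independent shocks and Luce's choice axiom (McFadden, 1974; Yellott, 1977). Ours assumes neither.

\section{Model}

\subsection{Framework}

There is a unit mass of agents and a set $N=\{1,\dots,K\}$ of positions. Position $j$ has quality $x_j\in\R$ and capacity $g_j\ge0$. An agent privately knows his type $\theta\in\R^K$. His utility from position $j$, net of his outside option, is
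\[
u_j=x_j-\theta_j .
\]
Throughout, each $\theta_j$ has a finite mean and a continuous distribution function $F_j$. A quality vector $x$ is \emph{generic} if $\Pr(u_i=u_j)=0$ for all $i\ne j$. This excludes only countably many hyperplanes.

\begin{definition}
Tastes are \emph{vertical} if $\theta_j=\eta+\mu_j$ for constants $\mu_j$ and a scalar random variable $\eta$, whose distribution function we denote by $F$. Tastes are \emph{logit on} $A\subseteq N$ if there are constants $\mu_j$ and $\sigma>0$ such that, for all $x$,
\[
\Pr(\theta_j>x_j\text{ for all }j\in A)=\frac1{1+w(A)},
\qquad w_j=e^{(x_j-\mu_j)/\sigma},\quad w(A)=\sum_{j\in A}w_j .
\]
They are \emph{logit} if they are logit on $N$.
\end{definition}

Logit tastes arise when the positions and the outside option receive independent Gumbel shocks of a common scale $\sigma$.

\subsection{Direct Mechanisms}

A lottery is a vector $q\ge0$ with $\sum_jq_j\le1$. Since an agent may reject the realized offer, he values it at $q\cdot u^+$, where $u^+$ is the coordinatewise positive part. A direct mechanism is a measurable map $a$ from types to lotteries such that
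\[
a(\theta)\cdot(x-\theta)^+\ \ge\ a(\theta')\cdot(x-\theta)^+
\qquad\text{for all }\theta,\theta'. \tag{IC}
\]
Equivalently, each agent picks a best lottery from a compact menu $M$. The mechanism's \emph{utilization} is the vector $s$ with $s_j=\E[a_j(\theta)\one\{u_j>0\}]$, and the mechanism is \emph{feasible} if $s\le g$. Let $S(x)$ be the set of utilizations of all direct mechanisms. The designer maximizes an upper semicontinuous objective $V(s)$ over $s\in S(x)$ with $s\le g$. The leading case is $V_{\rm fill}(s)=\sum_js_j$.

\subsection{Common Lotteries and Random Priority}

Fix a generic $x$. Let $s(A)$ be the utilization when every agent takes his favorite acceptable position in the choice set $A\subseteq N$. A \emph{common lottery} draws a choice set independently of the agent's type. Common lotteries attain the polytope
\[
C(x)=\operatorname{conv}\{s(A):A\subseteq N\}.
\]
Under vertical tastes only the best position in a set matters, so this is HKT's notion.

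A \emph{cutoff mechanism} $\tau\in[0,1]^K$ gives each agent a uniform priority number $t\in[0,1]$ and the choice set $\{j:\tau_j>t\}$. Let $R(x)$ be the set of utilizations of cutoff mechanisms, so that
\[
R(x)\subseteq C(x)\subseteq S(x).
\]
\emph{Random priority} serves agents in order of $t$ and closes each position when it is full (Che and Kojima, 2010). It is a feasible cutoff mechanism with $s_j=g_j$ whenever $\tau_j<1$. \emph{Capped random priority} does the same with quotas below the capacities.

\subsection{Discussion of Model}

We hold the distribution of tastes fixed and ask for a mechanism that remains optimal as qualities and capacities change. This parallels HKT's condition, which restricts $F$ and then applies to any supply of positions. At a single $x$, the additive form of $u$ is only a normalization. Normalizing the mass of agents is also harmless, since the capacities are arbitrary.

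\subsection{Mechanism Example}

Let $K=4$, and let the $u_j$ be independent standard normal variables, so that each $1/F_j$ is convex. Each member of a choice set of size $1,2,3,4$ is taken with probability $\frac12,\frac38,\frac7{24},\frac{15}{64}$, respectively. Checking the choice sets shows that every common lottery satisfies
\[
2(s_1+s_2+s_3)+5s_4\le \tfrac{21}{8}=\tfrac{336}{128}.
\]
Now let each agent name two positions and be offered each with probability one half, where only position 4 may be named twice. By \eqref{eq:top2} below, this menu yields $s_1=s_2=s_3=\frac{67}{384}$ and $s_4=\frac{41}{128}$, so the left side equals $\frac{339}{128}$. If these quantities are the capacities, the menu fills every position and no feasible common lottery does.

\section{Results}

\subsection{Optimality of Random Priority}

\begin{theorem}\label{thm:main}
Let $K\ge3$. The following are equivalent.
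\begin{enumerate}
\item[(a)] For every generic $x$ and every $g$, random priority maximizes $V_{\rm fill}$ among all feasible mechanisms.
\item[(b)] For every generic $x$, $R(x)=S(x)$. Hence some capped random priority mechanism is optimal for every objective $V$ and every $g$.
\item[(c)] Tastes are logit, or they are vertical and $1/F$ is convex on $\{F>0\}$.
\end{enumerate}
\end{theorem}

The logit case rests on the right to reject. A Gumbel outside option is the better of two independent Gumbel draws. Suppose that we take one of these draws away from the outside option and attach it to position $k$. This hurts the agent under every menu, because he could always use the draw before and can now use it only when he is offered $k$. The new tastes are again logit, and differentiating the comparison gives a linear bound on utilization. Random priority attains everything these bounds allow.

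The converse is the main work. Take a fallback position $k$ and two other positions $i$ and $j$. Let an agent replace the fallback by $i$ with probability $\lambda_i$, or by $j$ with probability $\lambda_j$. When $\lambda_i=\lambda_j$ this is a cutoff mechanism, and the designer can tilt the odds either way. If neither tilt ever helps, we obtain a conservation law. Improve the fallback, and raise $x_i$ and $x_j$ so that the surplus each would add on its own is unchanged. Then the surplus each contributes when both are offered must also be unchanged.

We show next that, when agents disagree about $i$ and $j$, the two compensating increases must be equal. So making $k$ available affects the demand for $i$ exactly as a deterministic improvement in the outside option would. Writing $W_A$ for the expected surplus from choice set $A$, this says
\begin{equation}\label{eq:fe}
W_{ik}(x_i,x_k)=W_k(x_k)+W_i\big(x_i-W_k(x_k)\big).
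\end{equation}
Only logit satisfies both \eqref{eq:fe} and its counterpart with $i$ and $k$ exchanged. An induction then passes from pairs to the whole joint distribution.

\subsection{The Value of Screening}

Theorem~\ref{thm:main} leaves two questions. Might random priority fail only at exceptional qualities? And might another common lottery be optimal when it fails? For the usual empirical specifications, the answer to both is no.

Call tastes \emph{noisy} if $\theta=\theta^0+\nu$, where $\theta^0$ is any integrable random vector, and $\nu$ is independent of $\theta^0$ and is either logit or nondegenerate multivariate normal. This class contains probit with any nonsingular covariance matrix and mixed logit with any integrable mixing distribution.

\begin{theorem}\label{thm:screen}
Let $K\ge4$, and suppose tastes are noisy but not logit. Then $C(x)\ne S(x)$ for almost every $x$. At each such $x$ there are capacities that some feasible mechanism fills completely and no feasible common lottery does.
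\end{theorem}

The proof studies the faces of $C(x)$. If no menu leaves this polytope, then every perturbation that is available in both directions must be tangent to the face where it starts. This rules out enough edges and two-dimensional faces to restore the conservation law.

\begin{corollary}\label{cor}
Let $K\ge4$. The conclusion of Theorem~\ref{thm:screen} holds for every nondegenerate probit model. It also holds for every vertical model to which independent normal or logit noise of any positive scale is added, whether or not $1/F$ is convex.
\end{corollary}

\subsection{Optimal Mechanisms}

In the two cases of Theorem~\ref{thm:main}, the incentive constraints reduce to linear budget constraints.

\begin{proposition}\label{prop:budget}
\begin{enumerate}
\item[(i)] If tastes are logit, then for every $x$,
\[
S(x)=R(x)=\Big\{s\ge0:\ \frac{s_k}{w_k}+\sum_js_j\le1\ \text{ for all }k\Big\}.
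\]
\item[(ii)] If tastes are vertical, then at generic $x$, $R(x)$ consists of the $s\ge0$ with $\sum_js_j/F(x_j-\mu_j)\le1$, where $s_j=0$ if the denominator vanishes. Moreover, $S(x)=R(x)$ at every generic $x$ if and only if $1/F$ is convex on $\{F>0\}$.
\end{enumerate}
\end{proposition}

The designer maximizes $V$ subject to these constraints and $s\le g$, and uses the solution as her quotas. For $V_{\rm fill}$ she needs no quotas, and hence no knowledge of the parameters.

\section{Conclusion}

Random priority is optimal across all qualities and capacities in exactly two taste models. In probit and mixed logit models other than logit, a designer with four or more positions can almost always attain something by screening that she cannot attain without it.

Several questions remain. We have not classified markets with two positions, and we do not know whether Theorem~\ref{thm:screen} holds with three. Our results also concern exact optimality. They do not measure the gain from screening, or identify the best menu when screening helps.

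\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ashlagi, I. and Shi, P. (2016). Optimal allocation without money: An engineering approach. \emph{Management Science} 62.

Bogomolnaia, A. and Moulin, H. (2015). Size versus fairness in the assignment problem. \emph{Games and Economic Behavior} 90.

Che, Y.-K. and Kojima, F. (2010). Asymptotic equivalence of probabilistic serial and random priority mechanisms. \emph{Econometrica} 78.

Gallego, G., Ratliff, R., and Shebalov, S. (2015). A general attraction model and sales-based linear program for network revenue management under customer choice. \emph{Operations Research} 63.

Honarvar, M., Krysta, J., and Tang, E. (2026). Filling positions without transfers: Screening on outside options. arXiv:2602.10428. Also titled \emph{Vertical Assignment with Outside Options}.

Hylland, A. and Zeckhauser, R. (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87.

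Krysta, P., Manlove, D., Rastegari, B., and Zhang, J. (2014). Size versus truthfulness in the house allocation problem. \emph{ACM Conference on Economics and Computation}.

Ma, W. (2023). When is assortment optimization optimal? \emph{Management Science} 69.

Manelli, A. and Vincent, D. (2007). Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly. \emph{Journal of Economic Theory} 137.

McFadden, D. (1974). Conditional logit analysis of qualitative choice behavior. In \emph{Frontiers in Econometrics}.

McFadden, D. (1981). Econometric models of probabilistic choice. In \emph{Structural Analysis of Discrete Data with Econometric Applications}.

Tokarski, F. (2026). Targeting without transfers. arXiv:2602.00487.

Topaloglu, H. (2013). Joint stocking and product offer decisions under the multinomial logit model. \emph{Production and Operations Management} 22.

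Yellott, J. (1977). The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution. \emph{Journal of Mathematical Psychology} 15.
\par}

\appendix
\section{Proofs}

\subsection{Preliminaries}

Let $e_j$ be the $j$th unit vector and let $e_0=0$. We write $A+i$ and $A-i$ for adding and removing a position. Put
\[
m_A=\max_{j\in A}u_j^+\quad(m_\varnothing=0),\qquad
W_A(x)=\E\, m_A,\qquad U_M(x)=\E\max_{q\in M}q\cdot u^+ .
\]
Then $W_k'=F_k$. The derivative of $W_A$ in the direction $(1,\dots,1)$ is $\Pr(m_A>0)$. Hence tastes are logit on $A$ if and only if $W_A=\sigma\log(1+w(A))$, and in that case $s_j(A)=w_j/(1+w(A))$ for $j\in A$.

\begin{lemma}\label{lem:env}
The function $U_M$ is convex and Lipschitz, and any utilization $s$ generated by $M$ at $x$ is a subgradient of $U_M$ at $x$. Along a path $x(c)$, we have $\frac d{dc}U_M(x(c))=s\cdot x'(c)$ wherever both derivatives exist.
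\end{lemma}

\begin{proof}
If qualities change by $h$, an agent can keep both his lottery and his acceptance decisions. So $U_M(x+h)\ge U_M(x)+s\cdot h$. The last claim is the first-order condition for the minimum of $c'\mapsto U_M(x(c'))-s\cdot x(c')$ at $c$.
\end{proof}

\begin{lemma}\label{lem:rp}
Let $x$ be generic.
\begin{enumerate}
\item[(i)] Random priority maximizes $V_{\rm fill}$ among feasible cutoff mechanisms.
\item[(ii)] Suppose $R(x)=S(x)$ and $F_k(x_k)>0$. For any chain $\{k\}=A_1\subset\dots\subset A_n$, there is $v\in\R^K$ such that $v\cdot s\le1$ on $S(x)$ and $v\cdot s(A_l)=1$ for every $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given cutoffs $\tau,\tau'$, let $J=\{j:\tau_j'>\tau_j\}$. An agent who takes a position in $J$ under $\tau$ also takes one in $J$ under $\tau'$, because his options inside $J$ expand and his options outside $J$ shrink.

(i) Let $\tau$ be random priority and let $\tau'$ be feasible. The positions in $J$ are full under $\tau$. So, up to a null set, the same agents take positions in $J$ under both mechanisms. An agent who takes a position outside $J$ under $\tau'$ can also take it under $\tau$. Hence almost every agent assigned under $\tau'$ is assigned under $\tau$.

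(ii) The average $\bar s$ of the $s(A_l)$ is generated by cutoffs $\bar\tau$ with $\bar\tau_k=1$. Suppose that $r\bar s$ is generated by some $\tau\in[0,1]^K$, where $r>1$. Extend priority numbers to $[0,r]$ with Lebesgue measure, so that $\tau'=r\bar\tau$ also generates $r\bar s$. A positive mass of agents with numbers in $(1,r)$ take positions under $\tau'$, all of them in $J$. So $J$ receives strictly more agents under $\tau'$ than under $\tau$, a contradiction.

Thus $r\bar s\notin S(x)$ for all $r>1$. Since $S(x)=C(x)$ is a polytope, one of its defining inequalities is tight at $\bar s$ and has a positive right side. Normalize it to $v\cdot s\le1$. It is then tight at each $s(A_l)$.
\end{proof}

By (i), random priority with quotas $s\in R(x)$ attains $s$, and (b) implies (a) in Theorem~\ref{thm:main}. Conversely, (a) implies (b): take $g=s$ for any $s\in S(x)$.

\subsection{Proof of Proposition~\ref{prop:budget}}

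\begin{proof}[Proof of (i)]
Say that a random variable has weight $w$ if its distribution function is $\exp(-we^{-t/\sigma})$. The maximum of independent such variables has the sum of their weights. If $\xi_0,\dots,\xi_K$ are independent with weights $w_0,\dots,w_K$, then $(\xi_j-\xi_0)_j$ is distributed as $u$ at qualities $(x_j-\sigma\log w_0)_j$. Fix a menu $M$ with utilization $s$ at $x$. The gross utility
\[
\max_{q\in M}\Big[\sum_jq_j\max\{\xi_j,\xi_0\}+\Big(1-\sum_jq_j\Big)\xi_0\Big]
\]
has expectation
\[
\Gamma(w_0,w)=\text{const}+\sigma\log w_0+U_M\big((x_j-\sigma\log w_0)_j\big).
\]

Give $\xi_0$ weight $1-\epsilon$, and draw an independent $\xi_*$ of weight $\epsilon$. Compare replacing $\xi_0$ by $\max\{\xi_0,\xi_*\}$ with replacing $\xi_k$ by $\max\{\xi_k,\xi_*\}$. The term for $k$ in the bracket is the same in both cases, and every other term is weakly larger in the first. Together with Lemma~\ref{lem:env}, this gives
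\[
0\ge\Gamma(1-\epsilon,w+\epsilon e_k)-\Gamma(1,w)
\ge\sigma\Big(1-\sum_js_j\Big)\log(1-\epsilon)+\sigma s_k\log\Big(1+\frac\epsilon{w_k}\Big).
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$ to obtain $s_k/w_k+\sum_js_j\le1$.

Conversely, let $s\ge0$ satisfy these inequalities. Put $r_j=s_j/w_j$ and $t(r)=r+\sum_lw_l\min\{r_l,r\}$. The cutoffs $\tau_j=t(r_j)$ are at most one. At priority number $t(r)$ the choice set is $A=\{l:r_l>r\}$, and $dt=(1+w(A))\,dr$. So position $j$ receives mass $w_jr_j=s_j$.
\end{proof}

\begin{proof}[Proof of (ii)]
Absorb $\mu$ into $x$. We have $s(A)=F(x_j)e_j$, where $j$ is the best position in $A$. This gives the description of $R(x)$.

Suppose $\psi=1/F$ is convex. The indirect utility $U(t)=\max_{q\in M}\sum_jq_j(x_j-t)^+$ is convex, nonincreasing, $1$-Lipschitz, and eventually zero. So $U(t)=\int(y-t)^+\gamma(dy)$ for a measure $\gamma$ of mass at most one. The function $t\mapsto\sum_{x_j>\eta}a_j(\eta)(x_j-t)^+$ lies below $U$ and touches it at $t=\eta$. For almost every $\eta$ the slopes there agree, so $\sum_{x_j>\eta}a_j(\eta)=\gamma((\eta,\infty))$. On $[\eta,\infty)$, $\psi$ is an affine function plus a nonnegative mixture of the functions $(y-t)^+$ with $t>\eta$. Therefore
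\[
\sum_{x_j>\eta}a_j(\eta)\psi(x_j)\le\int_{y>\eta}\psi(y)\,\gamma(dy).
\]
Taking expectations gives $\sum_js_j\psi(x_j)\le\int_{F>0}F\psi\,d\gamma\le1$.

For the converse, take $t<x_1<x_2$ with $F(t)>0$, and let $r=(x_1-t)/(x_2-t)$. The menu $\{e_1,re_2\}$ yields $s_1=F(t)$ and $s_2=r(F(x_2)-F(t))$. The budget constraint for this $s$ rearranges to $\psi(x_1)\le(1-r)\psi(t)+r\psi(x_2)$.
\end{proof}

\subsection{Conservation of Surplus}

Fix a set $A$ and a position $k\in A$, where either $A=\{k\}$ or tastes are logit on $A$. Fix distinct $i,j\notin A$, and let $B=A+i+j$. Given constants $x_l^0$, consider the path
\[
x_k(c)=c,\qquad x_l(c)=x_l^0+W_k(c)\quad(l\in A-k).
\]
In the logit case $w_l=w_l^0(1+w_k)$ along the path. So in both cases $W_{A'}-W_k$ is constant along the path whenever $k\in A'\subseteq A$.

Let $m^c$ be the value of $m_A$ on the path, and let $m^{-\infty}$ be its $L^1$ limit as $c\to-\infty$, in which position $k$ is absent. For qualities $y=(y_i,y_j)$ and $c\in[-\infty,\infty)$, put $z_i=(y_i-\theta_i-m^c)^+$, define $z_j$ likewise, and let
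\begin{gather*}
I_i^c(y_i)=\E z_i,\qquad I_j^c(y_j)=\E z_j,\qquad Z^c(y)=\E\max\{z_i,z_j\},\\
\Sigma^c(y)=\big[\,\E z_i\one\{z_i>z_j\},\ \E z_i\one\{z_i\ge z_j\}\,\big].
\end{gather*}
The interval $\Sigma^c$ is the part of $Z^c$ contributed by $i$, allowing for ties. The corresponding interval for $j$ is $Z^c-\Sigma^c$. The function $I_i^c$ is convex, and it increases strictly from $0$ to $\infty$ on the set where it is positive. On that set define $\alpha_i=(I_i^{-\infty})^{-1}\circ I_i^c$. Define $\alpha_j$ likewise, and write $\alpha(y)=(\alpha_i(y_i),\alpha_j(y_j))$.

Say that $(A;i,j)$ \emph{conserves surplus} if, for every such path, every $c$, and every $y$ with $I_i^c,I_j^c>0$,
\begin{equation}\label{eq:cons}
Z^c(y)=Z^{-\infty}(\alpha(y)),\qquad \Sigma^c(y)\subseteq\Sigma^{-\infty}(\alpha(y)).
\end{equation}

\begin{lemma}\label{lem:cons}
If $R(x)=S(x)$ at every generic $x$, then $(A;i,j)$ conserves surplus.
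\end{lemma}

\begin{proof}
\emph{Step 1: a monotone quantity.} For $0<b_1<b_2$, let $y(c)$ solve $I_i^c=b_1$ and $Z^c=b_2$. The solution is unique, since $Z^c$ is convex in $y_j$ and rises from $I_i^c$ to infinity. Both functions are Lipschitz in $(c,y)$. By convexity, the slope of $I_i^c$ in $y_i$ and the slope of $Z^c$ in $y_j$ are locally bounded away from zero on $\{0<I_i^c<Z^c\}$. So $(c,y)\mapsto(c,b_1,b_2)$ is locally bi-Lipschitz there. Both functions converge uniformly as $c\to-\infty$, so $y(c)\to y(-\infty)$.

For $\lambda\in[0,1]^2$, let $H^c(y;\lambda)=\E\max\{\lambda_iz_i,\lambda_jz_j\}$. We claim that
\begin{equation}\label{eq:mono}
H^c(y(c);\lambda)\le H^{-\infty}(y(-\infty);\lambda).
\end{equation}
The menu
\[
M=\{e_l,\ \lambda_ie_i+(1-\lambda_i)e_l,\ \lambda_je_j+(1-\lambda_j)e_l\ :\ l\in A\}
\]
has $U_M=W_A+H$. Let $x(c)\in\R^B$ combine the path on $A$ with $y(c)$. Qualities outside $B$ play no role and may be chosen generically. The nongeneric $(c,y)$ form a null set. By Fubini's theorem, for almost every $(b_1,b_2)$, the point $x(c)$ is generic for almost every $c$. By continuity it suffices to prove \eqref{eq:mono} for these $(b_1,b_2)$.

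Nothing varies with $c$ while $F_k(c)=0$. So take a $c$ with $F_k(c)>0$ at which $x(c)$ is generic and both $x(c)$ and $U_M(x(c))$ are differentiable. Take a chain that adds one position at a time, starts at $\{k\}$, and ends with $A$, $A+i$, $B$. For each set $A_l$ in the chain, $W_{A_l}-W_k$ is constant along the path. By Lemma~\ref{lem:env},
\[
x'(c)\cdot s(A_l)=F_k(c)\qquad\text{for all }l .
\]
Each newly added position is chosen with positive probability, so the $s(A_l)$ form a basis of $\R^B$. Hence $x'(c)/F_k(c)$ agrees on $B$ with the vector $v$ of Lemma~\ref{lem:rp}(ii). If $s$ is a utilization of $M$, then
\[
\tfrac d{dc}U_M=x'(c)\cdot s\le F_k(c)=\tfrac d{dc}W_A .
\]
So the locally Lipschitz function $c\mapsto H^c(y(c);\lambda)$ is nonincreasing, which proves \eqref{eq:mono}.

By homogeneity, \eqref{eq:mono} holds for all $\lambda\ge0$, and it is an equality at $\lambda=(1,1)$. The endpoints of $\Sigma$ are the one-sided derivatives of $H$ in $\lambda_i$ at that point. Hence
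\begin{equation}\label{eq:incl}
\Sigma^c(y(c))\subseteq\Sigma^{-\infty}(y(-\infty)).
\end{equation}
By symmetry, the same inclusion holds along the curves that fix $I_j^c$ and $Z^c$.

\emph{Step 2: the division of surplus determines the qualities.} Work at $c=-\infty$. Suppose that $y$ and $y'$ have the same value of $Z$, and that $\Sigma(y)\cap\Sigma(y')$ contains a point of $(0,Z)$. We claim that $y=y'$.

Assume $y_i-y_j\ge y_i'-y_j'$. If equality holds, then $y=y'$, because $Z$ increases strictly in the direction $(1,1)$. Otherwise $y_i>y_i'$ or $y_j<y_j'$. In the first case, the event $\{z_i'\ge z_j',\,z_i'>0\}$ has positive probability, and on it $z_i>z_j$ and $z_i>z_i'$. So $\min\Sigma(y)>\max\Sigma(y')$, a contradiction. The second case is symmetric, using the interval for $j$.

\emph{Step 3: the two families of curves agree.} Fix $c$ and $y$ with $I_i,I_j>0$, and suppose first that $Z>I_i$. Let $y^0$ be the endpoint at $-\infty$ of the curve that fixes $I_i$ and $Z$. Then $y_i^0=\alpha_i(y_i)$. By \eqref{eq:incl}, it remains to show that $y_j^0=\alpha_j(y_j)$.

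If $Z>I_j$, then $\Sigma^c(y)\subset(0,Z)$. By Step 2, the curve that fixes $I_j$ and $Z$ also ends at $y^0$, as required. If $Z=I_j$, then $z_j\ge z_i$ almost surely, so $0\in\Sigma^c(y)\subseteq\Sigma^{-\infty}(y^0)$. This forces $I_j^{-\infty}(y_j^0)=Z=I_j^c(y_j)$, again as required.

The case $Z>I_j$ is symmetric. Finally, suppose $Z=I_i=I_j$. Raising $y_j$ slightly and passing to the limit gives the first part of \eqref{eq:cons}. Both intervals in the second part then equal $[0,Z]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:shift}
Suppose $(\{k\};i,j)$ conserves surplus and $\Delta=\theta_i-\theta_j$ is not almost surely constant on the event $\{\theta_i<b\}$. Then for every $c$, with $\kappa=W_k(c)$,
\begin{equation}\label{eq:shift}
\E\big(b+\kappa-\theta_i-(c-\theta_k)^+\big)^+=W_i(b).
\end{equation}
\end{lemma}

\begin{proof}
Fix $c$. Here $m^c=(c-\theta_k)^+$, $I_i^{-\infty}=W_i$, and $Z^{-\infty}=W_{ij}$. The maps $\alpha_i,\alpha_j$ are increasing and locally bi-Lipschitz.

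\emph{Step 1: images of diagonal lines.} Let $\hat d$ be a number that is not an atom of $\Delta$. On the half-line where both are defined, put $p(t)=\alpha_i(t)$ and $d(t)=\alpha_i(t)-\alpha_j(t-\hat d)$. We claim that for $t_1<t_2$,
\begin{equation}\label{eq:nocross}
\Pr\big(\theta_i<p(t_1),\ \Delta\text{ lies strictly between }d(t_1)\text{ and }d(t_2)\big)=0 .
\end{equation}
Define
\[
\zeta(p,d)=\E[(p-\theta_i)^+\one\{\Delta<d\}],\qquad
\pi(p,d)=\partial_p\zeta(p,d)=\Pr(\theta_i<p,\ \Delta<d).
\]
Let $T$ be the set of $t$ such that $t$ is not an atom of $\theta_i+m^c$ and $t-\hat d$ is not an atom of $\theta_j+m^c$. Its complement is countable. At $t\in T$, both $Z^c$ and $\alpha$ are differentiable at $(t,t-\hat d)$. So $W_{ij}=Z^c\circ\alpha^{-1}$ is differentiable at the image point. Comparing its one-sided derivatives gives
\begin{equation}\label{eq:noatom}
\Pr(\theta_i\le p(t),\ \Delta=d(t))=0 .
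\end{equation}
Both intervals in \eqref{eq:cons} are therefore single points, and
\[
\zeta(p(t),d(t))=\E[(t-\theta_i-m^c)^+\one\{\Delta<\hat d\}]\qquad(t\in T).
\]
The right side is Lipschitz in $t$, with derivative $\partial_iZ^c(t,t-\hat d)$ on $T$. By the first part of \eqref{eq:cons}, this derivative equals $\pi(p(t),d(t))p'(t)$. Integrate it from $t'$ to $t$, where $t'<t$ lie in $T$, and subtract the identity
\[
\zeta(p(t),d(t))-\zeta(p(t'),d(t))=\int_{t'}^t\pi(p(r),d(t))p'(r)\,dr .
\]
The result is
\[
\zeta(p(t'),d(t))-\zeta(p(t'),d(t'))=\int_{t'}^t\big[\pi(p(r),d(r))-\pi(p(r),d(t))\big]p'(r)\,dr .
\]
Fix $t_1\in T$ and let $f(t)=\zeta(p(t_1),d(t))$. Since $|\zeta(p,d)-\zeta(p,d')|$ is nondecreasing in $p$, for $t_1\le t'<t$ in $T$ we have
\[
|f(t)-f(t')|\le\big(p(t)-p(t')\big)\Pr\big(\theta_i<p(t),\ \Delta\in d([t',t])\big).
\]
So $f$ is locally Lipschitz on $T\cap[t_1,\infty)$. By \eqref{eq:noatom}, the probability tends to zero as $t\downarrow t'$. The Lipschitz extension of $f$ thus has zero derivative almost everywhere, and so is constant. This proves \eqref{eq:nocross} for $t_1,t_2\in T$, and then for all $t_1<t_2$ by continuity of $p$ and $d$.

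\emph{Step 2: rays from the support.} Let $(b_i,b_j)$ lie in the support of $(\theta_i,\theta_j)$. We claim that
\[
h(r)=\alpha_i^{-1}(b_i+r)-\alpha_j^{-1}(b_j+r)
\]
is constant for $r>0$. Suppose $h(r_1)\ne h(r_2)$ with $r_1<r_2$, and let $t_n=\alpha_i^{-1}(b_i+r_n)$. Choose a non-atom $\hat d$ strictly between $h(r_1)$ and $h(r_2)$, close enough to $h(r_1)$ that $\alpha_j(t_1-\hat d)$ is defined. Then $d(t_n)-(b_i-b_j)$ has the sign of $\hat d-h(r_n)$. So the open set in \eqref{eq:nocross} contains the support point $(b_i,b_j)$, a contradiction.

\emph{Step 3: behavior at infinity.} As $t\to\infty$, we have $W_i(t)=t-\E\theta_i+o(1)$ and $I_i^c(t)=t-\E\theta_i-\kappa+o(1)$. So $\delta_i(t)=\alpha_i^{-1}(t)-t-\kappa$ tends to zero, as does the corresponding $\delta_j$. By Step 2,
\[
\delta_i(b_i+r)=\delta_j(b_j+r)\qquad\text{for all }r>0\text{ and all support points }(b_i,b_j).
\]
By hypothesis there are two support points with first coordinates below $b$ and with differences $d_1<d_2$. For $t\ge b$ they give
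\[
\delta_i(t)=\delta_j(t-d_1)=\delta_i(t+d_2-d_1).
\]
A periodic function that tends to zero vanishes. So $\delta_i(b)=0$, which is \eqref{eq:shift}.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $K\ge3$, and suppose $(\{k\};i,j)$ conserves surplus for all distinct $i,j,k$. Then tastes are vertical, or they are logit on every pair with a common $\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: disagreement spreads.} Suppose $\theta_i-\theta_j$ is not constant, and let $k$ be any third position. We claim that $\theta_k-\theta_i$ is not constant on $\{\theta_k<c_0\}$ whenever $F_k(c_0)>0$.

Since $F_i$ is continuous, there is $b_0$ with $F_i(b_0)<1$ such that Lemma~\ref{lem:shift} applies to every $b\ge b_0$. Taking right derivatives in \eqref{eq:shift} gives
\[
\Pr(\theta_i+m^c\le b+\kappa)=F_i(b)\qquad(b\ge b_0).
\]
Suppose $\theta_i=\theta_k+d$ on $\{\theta_k<c_0\}$. Choose $c$ with $0<F_k(c)<F_k(c_0)$, so that $\kappa>0$ and $F_i(c+d)<1$. On $\{\theta_k<c\}$, both $\theta_i$ and $\theta_i+m^c$ are at most $c+d$. Elsewhere they coincide. So $F_i(b+\kappa)=F_i(b)$ for all $b\ge b_1=\max\{b_0,c+d\}$. Iterating gives $F_i(b_1)=1$, a contradiction.

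\emph{Step 2: the functional equation.} Suppose tastes are not vertical, so that some difference $\theta_i-\theta_j$ is not constant. Two applications of Step 1 show that no difference is constant. A further application shows that, for all $i\ne j$, the hypothesis of Lemma~\ref{lem:shift} holds whenever $F_i(b)>0$. If $F_i(b)=0$, both sides of \eqref{eq:shift} vanish, by monotonicity and continuity. So \eqref{eq:shift} holds for all $b$ and $c$. Since $W_{ik}=W_k+I_i^{x_k}$, equation \eqref{eq:fe} holds for all $i\ne k$.

\emph{Step 3: its solution.} By \eqref{eq:fe},
\[
W_k(x_k)+W_i(x_i-W_k(x_k))=W_i(x_i)+W_k(x_k-W_i(x_i)).
\]
Let $P=F_i(x_i-W_k(x_k))$ and $Q=F_k(x_k-W_i(x_i))$, and abbreviate $F_i=F_i(x_i)$ and $F_k=F_k(x_k)$. Differentiating in $x_i$ and in $x_k$ gives $P=F_i(1-Q)$ and $Q=F_k(1-P)$. When $0<F_k<1$, these imply
\[
P=\frac{F_i(1-F_k)}{1-F_iF_k},\qquad 1-P=\frac{1-F_i}{1-F_iF_k}.
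\]
So the sets $\{F_i=0\}$ and $\{F_i=1\}$ are invariant under a nonzero translation, and are therefore empty. The log-odds $L_i=\log(F_i/(1-F_i))$ satisfy
\[
L_i(x_i)-L_i(x_i-W_k(x_k))=-\log(1-F_k(x_k)).
\]
The right side does not depend on $x_i$, and $W_k$ takes every positive value. Since $L_i$ is continuous, it is affine, say $L_i(x_i)=(x_i-\mu_i)/\sigma_i$. The left side then equals $W_k/\sigma_i$. As $F_k$ is also logistic, the right side equals $W_k/\sigma_k$. So the scales agree, and \eqref{eq:fe} becomes $W_{ik}=\sigma\log(1+w_i+w_k)$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $B=A+i+j$ with $A\ne\varnothing$. If tastes are logit on every proper subset of $B$ and $(A;i,j)$ conserves surplus, then tastes are logit on $B$.
\end{lemma}

\begin{proof}
Every $x_A$ lies on one of the paths above, and along it $1+w(A)=(1+w_k)(1+w^0(A-k))$. Since $I_i^c=\sigma\log(1+w_i/(1+w(A)))$, the map $\alpha$ divides $w_i$ by $1+w_k$, and likewise $w_j$. Tastes are logit on $B-k$, so \eqref{eq:cons} gives
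\[
W_B-W_A=Z^{-\infty}(\alpha(y))=\sigma\log\Big(1+\frac{w_i+w_j}{1+w(A)}\Big).
\]
Hence $W_B=\sigma\log(1+w(B))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that (a) and (b) are equivalent, and Proposition~\ref{prop:budget} shows that (c) implies (b). Assume (b). By Lemmas~\ref{lem:cons} and~\ref{lem:pairs}, tastes are vertical or are logit on all pairs. In the first case $1/F$ is convex, by Proposition~\ref{prop:budget}(ii). In the second, Lemmas~\ref{lem:cons} and~\ref{lem:ind} show by induction on $|B|$ that tastes are logit on every $B\subseteq N$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:screen} and Corollary~\ref{cor}}

Let tastes be noisy, and suppose that $X=\{x:S(x)=C(x)\}$ is not a null set. We show that tastes are logit. The claim about capacities then follows by taking $g\in S(x)\setminus C(x)$.

\paragraph{Regularity.} A normal or logit density $\rho_\nu$ is positive and has an exponentially decaying gradient. It extends holomorphically to a strip around $\R^K$, on which $|\rho_\nu(z)|$ is at most a constant times $\rho_\nu(\operatorname{Re}z)$. The density $\rho$ of $\theta$ is therefore positive, has such an extension, and has $(1+|\theta|)|\nabla\rho(\theta)|$ integrable. Hence, for measurable $\varphi$ of at most linear growth, $\E\varphi(x-\theta)$ is real-analytic in $x$, with gradient
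\begin{equation}\label{eq:grad}
\int\varphi(x-\theta)\nabla\rho(\theta)\,d\theta .
\end{equation}
We use two consequences. Dominated convergence of integrands gives convergence of gradients. An analytic identity that holds on a non-null set holds everywhere. Note also that each menu $M$ has utilization $\nabla U_M$, by Lemma~\ref{lem:env}.

For $B\subseteq N$, let $C_B=\operatorname{conv}\{s(A):A\subseteq B\}$. This is the face of $C(x)$ on which $s_j=0$ outside $B$, and it has dimension $|B|$. The point $s(B)$ uniquely maximizes $\sum_js_j$ on $C_B$. So every $s(A)$ is a vertex, and we refer to it simply as $A$. For a face $\Phi$, let $L(\Phi)$ be the span of differences of its points.

Now let $x\in X$. Any menu supported on $B$ has its utilization in $C_B$. Suppose a family of such menus, defined for small $\epsilon$ of both signs, has utilizations $s+\epsilon d+o(\epsilon)$ with $s\in\Phi$. Then
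\begin{equation}\label{eq:tangent}
d\in L(\Phi),
\end{equation}
because every inequality that is tight on $\Phi$ must have zero derivative along the family.

\paragraph{Step 1: nested vertices.} For $A\subset A'\subseteq B$ and $j\in A'\setminus A$, let
\[
Z_j^{A,A'}=\E\big[(u_j-m_A)^+\one\{j\text{ is best in }A'\}\big].
\]
Consider the menu consisting of $e_l$ and $\lambda_je_j+(1-\lambda_j)e_l$, for $l\in A\cup\{0\}$ and $j\in A'\setminus A$. Its indirect utility is $m_A+\max_j\lambda_j(u_j-m_A)^+$. When every $\lambda_j=\frac12$, its utilization is $\frac12(s(A)+s(A'))$. Varying one $\lambda_j$ and applying \eqref{eq:tangent} gives
\begin{equation}\label{eq:nested}
A,A'\in\Phi\quad\Longrightarrow\quad\nabla Z_j^{A,A'}\in L(\Phi)\ \text{ for all }j\in A'\setminus A .
\end{equation}
The entries of $\nabla Z_j^{A,A'}$ other than the $j$th are nonpositive. The sum of all its entries is $\Pr(j\text{ is best in }A',\,u_j>0,\,m_A=0)>0$. By strict diagonal dominance, any such gradients with distinct indices $j$ are linearly independent. In particular, \emph{no edge joins $A\subset A'$ when $|A'\setminus A|\ge2$.}

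The neighbors of the vertex $B$ in $C_B$ are therefore exactly the sets $B-j$, and $B$ is a simple vertex. Put $d_j=s(B)-s(B-j)=\nabla Z_j^{B-j,B}$. The faces containing $B$ are indexed by subsets $J\subseteq B$. The face $\Phi_J$ contains $B-j$ exactly when $j\in J$, and $L(\Phi_J)=\operatorname{span}\{d_j:j\in J\}$. If $A\in\Phi_J$, then by \eqref{eq:nested} this space contains independent vectors indexed by $J\cup(B\setminus A)$. Hence
\begin{equation}\label{eq:J}
A\in\Phi_J\quad\Longrightarrow\quad B\setminus A\subseteq J .
\end{equation}

\paragraph{Step 2: a top-two lottery.} Let $J\subset B$ have three elements. Let each agent name two elements of $B\cup\{0\}$, each offered with probability one half, where no element of $J$ may be named twice. His indirect utility is $\frac12(\sum_{j\in J}m_{B-j}-m_B)$. So the utilization of this menu is
\begin{equation}\label{eq:top2}
s^J=\tfrac12\Big(\sum_{j\in J}s(B-j)-s(B)\Big)=s(B)-\tfrac12\sum_{j\in J}d_j .
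\end{equation}
For $x\in X$ this point lies in $\Phi_J$, but outside the simplex with vertices $B$ and $B-j$, $j\in J$. Hence $\Phi_J$ has a further vertex.

\paragraph{Step 3: an impossible face.} Let $B=\{k,1,2,3\}$ be any four positions, and write $k12$ for $\{k,1,2\}$, and so on. We claim that for almost every $x\in X$,
\begin{equation}\label{eq:forbid}
\text{no two-dimensional face of $C_B$ contains $k3$, $k23$, and $k12$.}
\end{equation}
The same then holds after any permutation of $1,2,3$.

For each strict ranking $r$ of $B\cup\{0\}$, let $q^r$ be the lottery that draws one of the three sets in \eqref{eq:forbid} uniformly and offers the $r$-best element of that set together with $0$. If $r$ begins $1,2,l$, then $q^r=\frac13(e_1+e_2+e_l)$. Add $\epsilon(e_2-e_l)$ to these lotteries, and leave the others unchanged. For $|\epsilon|<\frac13$ the result is a menu.

Fix $u$ with distinct nonzero coordinates. For small $\epsilon$, only lotteries that were optimal at $\epsilon=0$ can be chosen. If the true ranking begins $1,2$, then so does every optimal $r$, and the perturbation adds $\epsilon(u_2-m_{k3})$. Otherwise, an $r$ beginning $1,2$ can be optimal only if $2,3,k$ are all unacceptable, and then the perturbation adds nothing. So the derivative of expected utility in $\epsilon$ is
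\[
G(x)=\E\big[(u_2-m_{k3})^+\one\{u_1>u_2\}\big]>0 .
\]
The vectors $s(k23)-s(k3)$ and $s(k12)-s(k3)$ are linearly independent at every $x$, as their coordinates 1 and 2 show. If \eqref{eq:forbid} fails at $x\in X$, then \eqref{eq:grad} and \eqref{eq:tangent} put $\nabla G$ in their span. If this happens on a non-null set, it happens everywhere, by analyticity of the relevant minors. Then $G$ is constant along any smooth curve on which
\[
b_1=W_{k23}-W_{k3}\qquad\text{and}\qquad b_2=W_{k12}-W_{k3}
\]
are constant.

Start with $x_1$ so low that $b_2<b_1$. Hold $x_k$ fixed, lower $x_3$, and adjust $x_2$ to preserve $b_1>0$. The quantity $W_{k2}-W_{k3}$ starts below $b_2$. It tends to $b_1$ as $x_3\to-\infty$, because $0\le W_{k23}-W_{k2}\le W_3$. So it first reaches $b_2$ at some finite $x_3$. Until then a unique $x_1$ preserves $b_2$, and this $x_1$ tends to $-\infty$ as that point is approached. Thus $G\to0$ along the curve, a contradiction. This proves \eqref{eq:forbid}.

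\paragraph{Step 4: the facet at $B$.} Take $x\in X$ at which \eqref{eq:forbid} and its permutations hold. Let $\Phi=\Phi_{\{1,2,3\}}$, a three-dimensional polytope. We claim that $\Phi$ contains $k1$, $k2$, and $k3$.

By \eqref{eq:J} and Step 2, its vertices are $B,k12,k13,k23$ and a nonempty family $E\subseteq\{k,k1,k2,k3\}$. If $k\in E$, apply \eqref{eq:J} to the faces $\Phi\cap C_{kij}$ of $C_{kij}$; the claim follows. Otherwise, if the claim fails, we may relabel so that $E=\{k3\}$ or $E=\{k1,k3\}$.

In both cases $k3$ and $k12$ are not adjacent. Indeed, an edge between them would lie in two distinct two-dimensional faces of $\Phi$. Neither face could contain $B$, by \eqref{eq:J}, nor $k13$ or $k23$, by \eqref{eq:forbid}. That leaves at most one further vertex, which is not enough for two faces. Symmetrically, $k1$ and $k23$ are not adjacent when $k1\in E$.

If $E=\{k3\}$, the vertex $k3$ has at most the two neighbors $k13$ and $k23$, which is impossible in three dimensions. If $E=\{k1,k3\}$, then $\Phi\cap\{s_2=0\}$ is the triangle with vertices $k1,k3,k13$. Consider the other two-dimensional face containing the edge from $k1$ to $k3$. It does not contain $k13$, nor $B$ by \eqref{eq:J}, nor both $k12$ and $k23$ by \eqref{eq:forbid}. So it is a triangle with third vertex $k12$ or $k23$. Either triangle has an edge that we have just excluded. This proves the claim.

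\paragraph{Step 5: triples are logit.} Define $v(x)\in\R^B$ by $v_k=1$ and $v\cdot d_j=0$ for $j=1,2,3$. By diagonal dominance, $v$ is analytic and $|v_j|\le1$. By Step 4 and \eqref{eq:nested}, $v$ is orthogonal to the gradients of
\[
W_{k13}-W_{k3},\qquad W_{k23}-W_{k3},\qquad Z_1^{k3,B},\qquad Z_2^{k3,B}
\]
on a non-null set, and hence everywhere. Let $x_3\to-\infty$ along a sequence on which $v$ converges, and use \eqref{eq:grad}. At every $(x_k,x_1,x_2)$ we obtain a vector $(1,v_1,v_2)$ orthogonal to the gradients of
\[
I_1=W_{k1}-W_k,\qquad I_2=W_{k2}-W_k,\qquad Z_1^{k,k12},\qquad Z_2^{k,k12}.
\]
The first two conditions identify this vector as the velocity of the curve, parametrized by $x_k$, that fixes $I_1$ and $I_2$. So the last two functions are constant along that curve. Their sum is $Z$, and $\Sigma=\{Z_1^{k,k12}\}$. Letting $x_k\to-\infty$ gives \eqref{eq:cons} for $(\{k\};1,2)$.

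The four positions were arbitrary, and noisy tastes are not vertical. By Lemmas~\ref{lem:pairs} and~\ref{lem:ind}, tastes are logit on every set of at most three positions.

\paragraph{Step 6: larger sets.} Let $|B|\ge4$, and suppose tastes are logit on all proper subsets of $B$. Fix $x\in X$ and $k\in B$, and let $\ell(s)=s_k/w_k+\sum_js_j$. For proper subsets $A\subset B$ we have $\ell(s(A))\le1$, with equality when $k\in A$.

If $\ell(s(B))<1$, then \eqref{eq:top2} with $k\notin J$ gives $\ell(s^J)>1$, so $s^J\notin C_B$. This is impossible. If $\ell(s(B))>1$, then some edge of $C_B$ leaving the vertex $\{k\}$ increases $\ell$. That edge must lead to $B$, contrary to Step 1.

So $\ell(s(B))=1$ for every $k\in B$. Solving these equations gives $1-\sum_js_j(B)=1/(1+w(B))$ on $X$, and hence everywhere. Thus tastes are logit on $B$, and by induction on $N$. This proves Theorem~\ref{thm:screen}. \qed

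\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to check that tastes are not logit. With normal noise, the characteristic function of $\theta_1$ decays at least at a Gaussian rate, whereas that of a logistic variable decays only exponentially. Now let $\theta_j=\eta+\mu_j+\nu_j$, with $\nu$ logit of scale $\sigma$. If $\theta$ were logit, the distribution of $\theta_1-\theta_2$ would force its scale to be $\sigma$. Then $\theta_1$ and $\nu_1$ would have the same variance, so $\eta$ would be constant. This contradicts the continuity of $F$.
\end{proof}

\end{document}
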